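\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spr}{\mathrm{r}}
\newcommand{\ress}{\mathrm{r}_{\mathrm{ess}}}
\newcommand{\sper}{\sigma_{\mathrm{per}}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
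\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Inverse Problem of Perron--Frobenius Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every operator on a separable real Hilbert space becomes positive, up to similarity, after adding a direct summand whose spectrum is a single point. More precisely, if $\norm A<1$, then there is an operator $J$ with $\sigma(J)=\{1\}$ such that $A\oplus J$ is unitarily equivalent to a positivity improving contraction on $L^2(0,1)$. Thus the part of an irreducible positive operator that lies away from the spectral circle is subject to no restriction other than being real. For operators whose peripheral spectrum consists of poles, cyclicity turns out to be the only obstruction to such a completion. We also obtain a converse of Perron's theorem for quasi-compact operators, in which no trace conditions appear. The main construction combines second quantisation with interpolation on a thin set and moves all unwanted spectrum to the point $1$ in infinitely many steps.
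\end{abstract}

\maketitle

\section{Introduction} \label{section:introduction}

Perron--Frobenius theory seeks the spectral consequences of positivity. On the spectral circle, the principal consequence is now known in full generality. Dobrick \cite{Dobrick} proved that the peripheral spectrum of every positive operator on a Banach lattice is cyclic, removing the growth conditions of Lotz \cite{Lotz} and others; see \cite{Semigroups} for semigroups. One would like to know whether further theorems are waiting inside the circle.

\begin{problem} \label{problem:inverse}
Let $P$ be a positive operator with $\spr(P)=1$ whose peripheral spectrum is separated from the rest of its spectrum. Which operators can occur as the spectral part of $P$ in the open unit disc?
\end{problem}

For matrices of a given size, this is a form of the nonnegative inverse eigenvalue problem, which goes back to Sule\u{\i}manova \cite{Suleimanova}. There the restrictions are severe. Boyle and Handelman \cite{BH} characterised the non-zero spectra of primitive matrices of arbitrary size, and infinitely many trace inequalities remain even then.

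In infinite dimensions there are general ways of embedding an operator $A$ into a positive one, but they enlarge the spectrum. The second quantisation of a contraction has all products of its spectral values in its spectrum, and the extension to a free Banach lattice is a lattice homomorphism, whose spectrum is studied in \cite{GK}. The basic difficulty is that a Hilbert space operator comes without any order structure, and most operators on $L^2$ are not even differences of positive ones. The positive operator has to be built so that $A$ is reproduced exactly while everything else leaves no trace in the open disc.

We show that this is possible for every $A$.

\begin{theorem} \label{theorem:main}
Let $A$ be an operator on a separable real Hilbert space with $\norm A<1$. Then there exists a Hilbert space operator $J$ with $\sigma(J)=\{1\}$ such that $A\oplus J$ is unitarily equivalent to a positivity improving contraction on $L^2(0,1)$.

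If only $\spr(A)<1$, the same holds with similarity in place of unitary equivalence.
\end{theorem}

Since $A$ is the spectral part of $A\oplus J$ in the open disc, this answers Problem~\ref{problem:inverse} on $L^2(0,1)$. The spectrum and its finer subdivisions, Fredholm indices, Jordan structures, resolvent growth and the lattice of invariant subspaces of that part can all be those of an arbitrary real operator.

The summand $J$ cannot be omitted, since the spectral radius of a positive operator is a spectral value. Nor can one allow $\norm A=1$: for the rotation of $\R^2$ by a right angle, the spectrum $\{1,i,-i\}$ would contradict the cyclicity theorem. If the peripheral spectrum consists of poles, this is the only obstruction.

\begin{corollary} \label{corollary:cyclicity}
Let $T$ be an operator on a separable real Hilbert space with $\spr(T)=1$ whose peripheral spectral values are poles of the resolvent. Then $\sper(T)$ is cyclic if and only if there exists an operator $J$ with $\sigma(J)\subseteq\sper(T)$ such that $T\oplus J$ is similar to a positive operator on $L^2(0,1)$.
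\end{corollary}

One may instead insist that the spectral radius remain a simple eigenvalue. This leads to a counterpart of the theorem of Boyle and Handelman, in which a quasinilpotent summand plays the role of their additional zero eigenvalues.

\begin{theorem} \label{theorem:perron}
Let $T$ be an operator on a separable real Hilbert space with $\ress(T)<\spr(T)=1$. The following assertions are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\sper(T)=\{1\}$, and $1$ is an algebraically simple eigenvalue.
\item There exists an operator $J$ with $\spr(J)<1$ such that $T\oplus J$ is similar to a positivity improving operator on $L^2(0,1)$.
\end{enumerate}
In this case one can achieve $\sigma(J)\subseteq\{0,s\}$ for any given $s\in(\ress(T),1)$. If $\ress(T)=0$, for instance if $T$ is compact, one can achieve $\sigma(J)=\{0\}$.
\end{theorem}

We do not characterise the operators that are similar to a positive one without an auxiliary summand, nor the possible peripheral parts beyond the case of poles.

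The closest recent work concerns particular examples of positive operators, such as those constructed for the invariant subspace problem in \cite{ISP}. When $A$ acts on the zero space, our construction yields a positive contraction with spectrum $\{1\}$ that does not dominate the identity. The existence of such operators is the Huijsmans--de~Pagter problem (see \cite{Zhang}). It is the subject of \cite{HdP}, and we claim no novelty for this case.

The proof of Theorem~\ref{theorem:main} starts from two commuting positive operators on a Gaussian $L^2$-space. The first acts as a multiple of $A$ on an eigenspace of the second. This reduces the theorem to a problem on matrices of power series in two variables. For such a matrix, we remove the unwanted eigenvalues by coupling it weakly to a long nilpotent shift, and we then restore positivity by a second small perturbation. Each round creates new spectrum, but closer to $1$ than before, and in the limit only the point $1$ is left.

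Several ingredients have classical models. Multiplying $I-zF$ by a zero-free factor is the device behind the Weierstrass elementary factors; related manipulations of power series were used for the inverse eigenvalue problem in \cite{KOR}. Isolating the first chaos at a small cost in the regular norm is in the spirit of Drury's lemma \cite{Drury}. Positivity is restored by Brauer's perturbation \cite{Brauer}, in the block form due to Rado (see \cite{Perfect}).

\subsection*{Notation}
Hilbert spaces are real and separable, operators are bounded, and spectral notions refer to the complexification. The spectral radius, the essential spectral radius and the peripheral spectrum are denoted by $\spr$, $\ress$ and $\sper$. A subset of the unit circle is \emph{cyclic} if it contains all integer powers of its elements. We write $D(z,r)$ for an open disc, $\D=D(0,1)$, and $u\otimes\varphi$ for the operator $x\mapsto\langle x,\varphi\rangle u$.

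Positivity always refers to the pointwise order. We write $f\gg0$ if $f>0$ almost everywhere, and call $P$ \emph{positivity improving} if $Pf\gg0$ whenever $0\neq f\geq0$. Two standard facts are used without comment. A separable $L^2$-space over a non-atomic $\sigma$-finite measure is lattice isometric to $L^2(0,1)$. A block triangular operator whose two diagonal blocks have disjoint spectra is similar to their direct sum.

\subsection*{Organisation of the article}
Section~\ref{section:removal} contains the perturbation theorem that removes spectrum. Theorem~\ref{theorem:main} and Corollary~\ref{corollary:cyclicity} are proved in Section~\ref{section:main}, and Theorem~\ref{theorem:perron} in Section~\ref{section:perron}. Appendix~\ref{section:quantisation} collects the facts on second quantisation that we need.

\section{Removal of spectrum by small perturbations} \label{section:removal}

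Let $\calW$ be the algebra of power series in two variables $a,w$ with real, absolutely summable coefficients. For a finite matrix $X$ over $\calW$, we write $X\geq0$ if all coefficients of all entries are nonnegative, and we let $\abs X$ be the coefficientwise modulus. We define $\norm X$ as the Euclidean operator norm of the scalar matrix $\abs X(1,1)$. This norm is complete and submultiplicative, and it satisfies $\norm{X\oplus Y}=\max\{\norm X,\norm Y\}$. Moreover, $\norm{X(a,w)}\leq\norm X$ for $a,w\in\overline\D$.

Throughout, we set
\begin{align*}
\lambda\coloneqq-\tfrac14,\qquad \ell\coloneqq1+4w,\qquad
\Sigma\coloneqq\{0\}\cup\bigl\{\tfrac12(-\tfrac12)^k : k\in\N_0,\ k\neq1\bigr\}.
\end{align*}
The omitted index $k=1$ corresponds to $\lambda$, which is the only zero of $\ell$. Note that $\ell\geq1$ coefficientwise and $\norm\ell=5$.

The compact set $\Sigma$ is so thin that polynomial interpolation on it converges faster than exponentially. Enumerate its non-zero points as $\mu_0,\mu_1,\ldots$ by decreasing modulus, so that $\abs{\mu_k}\leq2^{-k-1}$.

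\begin{lemma} \label{lemma:interpolation}
Let $O\subseteq\C$ be an open neighbourhood of $\Sigma$. There exists $c\geq1$ with the following property. Let $g$ be a bounded holomorphic function from $O$ to a complex Banach space, let $j\geq1$, and let $\widetilde g$ be the polynomial of degree less than $j$ that agrees with $g$ at $\mu_0,\ldots,\mu_{j-1}$. Then the norms of the coefficients of $\widetilde g$ sum to at most $c^j\norm g_\infty$, and
\begin{align*}
\norm{g(w)-\widetilde g(w)}\leq c^j\,2^{-j(j-1)/2}\norm g_\infty\qquad(w\in\Sigma).
\end{align*}
\end{lemma}

\begin{proof}
Put $\omega_i(w)\coloneqq\prod_{k<i}(w-\mu_k)$ and fix a cycle in $O\setminus\Sigma$ that surrounds $\Sigma$ in $O$. For $w\in\Sigma$, the interpolation formulas of Newton and Hermite read
\begin{align*}
\widetilde g(w)&=\sum_{k<j}\frac{\omega_k(w)}{2\pi i}\oint\frac{g(\zeta)}{\omega_{k+1}(\zeta)}\,d\zeta,\\
g(w)-\widetilde g(w)&=\frac{\omega_j(w)}{2\pi i}\oint\frac{g(\zeta)}{\omega_j(\zeta)(\zeta-w)}\,d\zeta,
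\end{align*}
and the first is an identity of polynomials. The cycle has positive distance from $\Sigma$, so all integrals are bounded by $c_0^j\norm g_\infty$ for some constant $c_0$. The moduli of the coefficients of $\omega_k$ sum to at most $\prod_i(1+\abs{\mu_i})\leq e$, which gives the first assertion.

If $w\in\Sigma$ is not one of the nodes, then $\abs{w-\mu_k}\leq2\abs{\mu_k}\leq2^{-k}$ for all $k<j$. Hence $\abs{\omega_j}\leq2^{-j(j-1)/2}$ on $\Sigma$.
\end{proof}

The growth of $\norm{F^n}$ depends on the eigenvalues of $F$ on the whole bidisc. The next lemma provides substitutes for these powers whose growth depends only on $\overline\D\times\Sigma$.

\begin{lemma} \label{lemma:powers}
Let $F$ be a $d\times d$ matrix over $\calW$, let $0<\theta\leq1$, and suppose that $\spr(F(a,w))<\theta$ on $\overline\D\times\Sigma$. Then there are matrices $G_n$, each a polynomial in $F$ with coefficients in $\calW$, such that
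\begin{align*}
\sum_{n\geq1}\norm{G_n}\theta^{-n}<\infty
\qquad\text{and}\qquad
\sup_{\overline\D\times\Sigma}\norm{(\ell^2G_n-F^n)(a,w)}^{1/n}\to0.
\end{align*}
\end{lemma}

\begin{proof}
Let $C$ be the companion matrix of the characteristic polynomial of $F$. By the Cayley--Hamilton theorem, $F^n=\sum_{i<d}\gamma_{n,i}F^i$, where the $\gamma_{n,i}\in\calW$ are the entries of the first column of $C^n$. By compactness, there is $0<\theta_0<\theta$ with $\spr(C(a,w))<\theta_0$ on $\overline\D\times\Sigma$.

Let $\calW_1$ be the complex algebra of absolutely summable power series in $a$. Then $w\mapsto C(\cdot,w)$ is a holomorphic map from $\D$ to the $d\times d$ matrices over $\calW_1$. For $w\in\Sigma$ and $\abs z\leq1/\theta_0$, the determinant of $I-zC(\cdot,w)$ has no zero in $\overline\D$. By Wiener's lemma, this matrix is invertible over $\calW_1$. By compactness, it remains invertible, with uniformly bounded inverse, for $w$ in an open set $O\supseteq\Sigma$ with $\overline O\subseteq\D\setminus\{\lambda\}$. Cauchy's estimate in $z$ now shows that the $\calW_1$-valued functions $g_{n,i}\coloneqq\gamma_{n,i}/\ell^2$ are bounded on $O$ by a constant multiple of $\theta_0^n$.

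Apply Lemma~\ref{lemma:interpolation} to $g_{n,i}$ with $j=\lceil n^{2/3}\rceil$. The nodes are real, so $\widetilde g_{n,i}\in\calW$. Set $G_n\coloneqq\sum_{i<d}\widetilde g_{n,i}F^i$. For some constant $c_1$, we obtain $\norm{G_n}\leq c_1^j\theta_0^n$, while $\ell^2G_n-F^n$ is bounded by $c_1^j2^{-j(j-1)/2}$ on $\overline\D\times\Sigma$. Both assertions follow, since $j/n\to0$ and $j^2/n\to\infty$.
\end{proof}

We now come to the main result of this section. The couplings in it are small in the coefficient norm, which is what will allow us to restore positivity.

\begin{theorem} \label{theorem:removal}
Let $F$ and $\theta$ be as in Lemma~\ref{lemma:powers}, and let $\varepsilon,\kappa>0$. Then there exist a constant nilpotent matrix $W\geq0$ with $\norm W\leq\theta$ and matrices $X,Z$ over $\calW$ with $\norm X,\norm Z\leq\kappa$ such that
\begin{align*}
F'\coloneqq\begin{pmatrix}F&\ell Z\\ \ell X&W\end{pmatrix}
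\end{align*}
satisfies $\spr(F'(a,w))<\varepsilon$ on $\overline\D\times\Sigma$.
\end{theorem}

\begin{proof}
For $M\geq1$, consider the power series $h(z)\coloneqq\sum_{n>M}G_nz^n/n$ and
\begin{align*}
Y(z)=\sum_{n\geq2}Y_nz^n\coloneqq-(I-zF)\sum_{m\geq1}\frac{\ell^{2m-2}h(z)^m}{m!}.
\end{align*}
We work in the Banach algebra of series $\sum X_nz^n$ with the norm $\sum\norm{X_n}\theta^{-n}$. There $h\to0$ as $M\to\infty$, and hence $Y\to0$. Fix $M$ such that $\sum\norm{Y_n}\theta^{-n}\leq\kappa^2$.

The matrices $F$ and $G_n$ commute with one another. Therefore, at each point of $\overline\D\times\Sigma$ and for small $z$,
\begin{align*}
I-zF-\ell^2Y(z)&=(I-zF)\exp(\ell^2h(z))\\
&=\exp\Bigl(-\sum_{n\leq M}\frac{F^nz^n}{n}+\sum_{n>M}\frac{(\ell^2G_n-F^n)z^n}{n}\Bigr).
\end{align*}
By Lemma~\ref{lemma:powers}, the exponent is an entire function of $z$ which is bounded on bounded sets, uniformly on $\overline\D\times\Sigma$. The same is then true of the exponential and of its inverse. By Cauchy's estimate, the Taylor series of the exponential converges uniformly for $\abs z\leq1/\varepsilon$ and $(a,w)\in\overline\D\times\Sigma$. Consequently, for some $N\geq2$, the matrix
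\begin{align} \label{eq:schur}
I-zF-\ell^2\sum_{n=2}^NY_nz^n
\end{align}
is invertible for all these $z$, $a$ and $w$.

On $(\R^d)^{N-1}$, define
\begin{align*}
W(y_0,\ldots,y_{N-2})&\coloneqq\theta\,(0,y_0,\ldots,y_{N-3}),\qquad Xv\coloneqq(\kappa v,0,\ldots,0),\\
Z(y_0,\ldots,y_{N-2})&\coloneqq\kappa^{-1}\sum_{i=0}^{N-2}\theta^{-i}Y_{i+2}\,y_i.
\end{align*}
These matrices satisfy the required bounds. The Schur complement of $I-zW$ in $I-zF'$ is $I-zF-z^2\ell^2Z(I-zW)^{-1}X$, which equals \eqref{eq:schur}. Hence $I-zF'(a,w)$ is invertible for $\abs z\leq1/\varepsilon$ and $(a,w)\in\overline\D\times\Sigma$.
\end{proof}

\section{Positive corrections and the main theorem} \label{section:main}

We first explain how matrices over $\calW$ give rise to positive operators that contain $A$. A square matrix $P$ over $\calW$ is called \emph{split} if
\begin{align*}
P(a,\lambda)=p(a)\oplus P^\flat(a)
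\end{align*}
with a $1\times1$ block $p$, which we call the \emph{corner} of $P$. The block $P^\flat$ may be empty. The \emph{auxiliary spectrum} of a split matrix is the compact set
\begin{align*}
\sigma_\flat(P)\coloneqq\bigcup_{a\in\overline\D}\sigma(P^\flat(a))\ \cup\bigcup_{(a,w)\in\overline\D\times\Sigma}\sigma(P(a,w)).
\end{align*}

Let $A$ be an operator on a Hilbert space $H$ with $\norm A<\alpha$. In the notation of Appendix~\ref{section:quantisation}, let $E\coloneqq\calF(H)$ and consider the commuting positive contractions
\begin{align*}
\mathbf a\coloneqq\Gamma(A/\alpha),\qquad \mathbf w\coloneqq\tfrac12\Gamma(-\tfrac12I).
\end{align*}
For a $d\times d$ matrix $P$ over $\calW$, the operator $P(\mathbf a,\mathbf w)$ on $E^d$ has norm at most $\norm P$, and it is positive if $P\geq0$. We regard $H$ as a subspace of the first copy of $E$.

\begin{proposition} \label{proposition:substitution}
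Let $P$ be split with corner $\alpha a$. Then $P(\mathbf a,\mathbf w)=A\oplus J_P$ with respect to $E^d=H\oplus H^\perp$, and $\sigma(J_P)\subseteq\sigma_\flat(P)$.
\end{proposition}

\begin{proof}
The decomposition $E^d=H^d\oplus(E\ominus H)^d$ reduces $P(\mathbf a,\mathbf w)$. On $H$ we have $\mathbf a=A/\alpha$ and $\mathbf w=\lambda I$. So the part in $H^d$ is $A\oplus P^\flat(A/\alpha)$.

On $E\ominus H$, the spectrum of $\mathbf w$ is contained in $\Sigma$, whose complement is connected. Hence every character of the commutative unital complex Banach algebra generated by $\mathbf a$ and $\mathbf w$ on this space maps $(\mathbf a,\mathbf w)$ into $\overline\D\times\Sigma$. If $z\notin\sigma_\flat(P)$, then $\det(zI-P)(\mathbf a,\mathbf w)$ is therefore invertible on $E\ominus H$. By Cramer's rule, $zI-P(\mathbf a,\mathbf w)$ is invertible on $(E\ominus H)^d$. The same argument applies to $zI-P^\flat(A/\alpha)$.
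\end{proof}

We would thus like to make $\sigma_\flat(P)$ equal to $\{1\}$. The following example indicates why we approach this by a limiting process.

\begin{example}
Let $A$ be a real $2\times2$ matrix with eigenvalues $\pm\frac{9}{10}i$. Suppose that $A\oplus J$ is similar to a finite nonnegative matrix and that $\sigma(J)=\{1\}$. In the Frobenius normal form, some irreducible block has the eigenvalues $\pm\frac9{10}i$. Its spectral radius is a simple eigenvalue, so its complete list of eigenvalues is $1,\pm\frac9{10}i$. Then the square of this block has negative trace, which is absurd. Thus $J$ may have to act on an infinite-dimensional space even if $A$ is a matrix.
\end{example}

The perturbations provided by Theorem~\ref{theorem:removal} have coefficients of both signs. The next lemma compensates for them at the price of new eigenvalues near a prescribed point $t$. It is important that $\kappa$ does not depend on the size of the matrices.

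\begin{lemma} \label{lemma:correction}
Let $0<\beta<t\leq1$ and $\varepsilon>0$. There exists $\kappa>0$ with the following property. Let $B\geq0$ be a split $n\times n$ matrix with $\norm B\leq\beta$. Let $\Delta$ be an $n\times n$ matrix over $\calW$ with $\norm\Delta\leq\kappa$ whose first row and column vanish at $w=\lambda$. Then there is a split $2n\times2n$ matrix $P'$, with the same corner as $B$, such that:
\begin{enumerate}[\upshape (i)]
\item $P'\geq B\oplus tI$ and $\norm{P'-B\oplus tI}<\varepsilon$.
\item The monomial $w$ has a strictly positive coefficient in every entry of $P'$.
\item $\sigma_\flat(P')\subseteq\sigma_\flat(B+\Delta)\cup D(t,\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<\gamma\leq1$ with $5\gamma<\min\{\varepsilon/2,t-\beta\}$, and put $\kappa\coloneqq\varepsilon\gamma/100$. Let $L$ be the $n\times n$ matrix $\operatorname{diag}(\ell,1,\ldots,1)$, and define
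\begin{align*}
U\coloneqq\gamma(tI-B)^{-1}L,\qquad
u\coloneqq\begin{pmatrix}U\\ I\end{pmatrix},\qquad
q\coloneqq\begin{pmatrix}I&-U\end{pmatrix}.
\end{align*}
The Neumann series gives $U\geq\gamma I$ and $\norm U\leq1$. In particular, $\norm u,\norm q\leq2$. Take a constant $n\times2n$ matrix $N$ with strictly positive entries and $\norm N\leq\kappa$, and set
\begin{align*}
\varphi\coloneqq\bigl(\gamma^{-1}\abs{\Delta q}+wN\bigr)(L\oplus I),\qquad
P'\coloneqq\begin{pmatrix}B&\gamma L\\0&tI\end{pmatrix}+\begin{pmatrix}I\\0\end{pmatrix}\Delta q+u\varphi.
\end{align*}

Since $U\geq\gamma I$ and $L\geq I$, the contribution of $\gamma^{-1}\abs{\Delta q}$ to $u\varphi$ dominates the modulus of the middle term. This gives the order inequality in (i), and the contribution of $wN$ gives (ii). Moreover, $\norm\varphi\leq15\kappa/\gamma$, so
\begin{align*}
\norm{P'-B\oplus tI}\leq5\gamma+2\kappa+30\kappa/\gamma<\varepsilon.
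\end{align*}

At $w=\lambda$, the first rows of $L$ and $\Delta$ vanish. So does the first row of $U$, because $B$ is split. The first columns of $\Delta q$ and $\varphi$ vanish there as well. Hence $P'$ is split and has the same corner as $B$.

Finally, the identities $BU+\gamma L=tU$ and $qu=0$ yield
\begin{align*}
P'u=u(tI+\varphi u),\qquad qP'=(B+\Delta)q.
\end{align*}
At each point $(a,w)$, the matrix $u$ is injective, $q$ is surjective, and the range of $u$ is the kernel of $q$. The characteristic polynomial of $P'$ is therefore the product of those of $tI+\varphi u$ and $B+\Delta$. At $w=\lambda$ we may cancel the factor that belongs to the common corner. As $\norm{\varphi u}\leq30\kappa/\gamma<\varepsilon$, assertion (iii) follows.
\end{proof}

Fix numbers $0<\tau<1$ and $1/(1+\tau)<\rho<1$. For $0<\eta\leq1$, we call a split matrix $P\geq0$ \emph{$\eta$-admissible} if
\begin{align*}
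\norm P<1-(1-\tau)\eta\qquad\text{and}\qquad\sigma_\flat(P)\subseteq D(1-\eta,\tau\eta).
\end{align*}

\begin{remark} \label{remark:discs}
Theorem~\ref{theorem:removal} will move the auxiliary spectrum close to the centre $1-\eta$ of this disc. Lemma~\ref{lemma:correction} will add eigenvalues close to its right endpoint $t=1-(1-\tau)\eta$. By the choice of $\rho$, we have $1-\rho<\tau\rho$ and $\abs{\rho-1+\tau}<\tau\rho$. This means that both points lie in the smaller disc $D(1-\rho\eta,\tau\rho\eta)$, so the procedure can be repeated there.
\end{remark}

\begin{proposition} \label{proposition:step}
Let $P$ be $\eta$-admissible and let $\varepsilon>0$. Then there exist a constant matrix $D\geq0$ with $\norm{D-I}\leq2\eta$ and a $\rho\eta$-admissible matrix $P'$ such that
\begin{align*}
P'\geq P\oplus D,\qquad\norm{P'-P\oplus D}<\varepsilon.
\end{align*}
The matrix $P'$ is of larger size than $P$, has the same corner, and satisfies assertion \textup{(ii)} of Lemma~\ref{lemma:correction}.
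\end{proposition}

\begin{proof}
Put $t\coloneqq1-(1-\tau)\eta$. By Remark~\ref{remark:discs}, we may assume that $\varepsilon$ is so small that $t+\varepsilon<1-(1-\tau)\rho\eta$ and
\begin{align} \label{eq:discs}
D(1-\eta,\varepsilon)\cup D(t,\varepsilon)\subseteq D(1-\rho\eta,\tau\rho\eta).
\end{align}
The matrix $F\coloneqq\eta^{-1}(P-(1-\eta)I)$ is split. Choose $0<\theta_1<\theta_2<\tau$ with $\sigma_\flat(F)\subseteq D(0,\theta_1)$. Let $\kappa$ be given by Lemma~\ref{lemma:correction} for $t$, $\varepsilon$ and
\begin{align*}
\beta\coloneqq\max\{\norm P,\,1-\eta+\theta_2\eta\}<t.
\end{align*}

We first treat $w=\lambda$. If $F^\flat$ is empty, put $F_1\coloneqq F$ and let $W_1$ be empty. Otherwise, regard $F^\flat$ as a matrix over $\calW$ that does not depend on $w$. Apply Theorem~\ref{theorem:removal} to it with $\theta=\theta_1$, and evaluate the result at $w=0\in\Sigma$. This gives a constant matrix $W_1\geq0$ with $\norm{W_1}\leq\theta_1$ and arbitrarily small matrices $X_1,Z_1$, depending only on $a$, such that
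\begin{align*}
F_1^\flat(a)\coloneqq\begin{pmatrix}F^\flat(a)&Z_1(a)\\X_1(a)&W_1\end{pmatrix}
\end{align*}
has spectral radius less than $\varepsilon$ for all $a\in\overline\D$. Add a zero first row to $Z_1$ and a zero first column to $X_1$, and use the resulting matrices as the off-diagonal blocks of a matrix $F_1$ with diagonal blocks $F$ and $W_1$. Then $F_1$ is split, and $F_1^\flat$ is the matrix displayed above.

For $(a,w)\in\overline\D\times\Sigma$ and $\abs z\geq\theta_2$, the resolvent of $F(a,w)\oplus W_1$ at $z$ has a bound that does not depend on $W_1$. By taking $X_1$ and $Z_1$ small enough, we therefore achieve
\begin{align*}
\norm{F_1-F\oplus W_1}\leq\kappa/2\qquad\text{and}\qquad\spr(F_1(a,w))<\theta_2\ \text{ on }\overline\D\times\Sigma.
\end{align*}

Next, apply Theorem~\ref{theorem:removal} to $F_1$ with $\theta=\theta_2$. We obtain a nilpotent $W_2\geq0$ and a matrix $F_2$ with $\norm{F_2-F_1\oplus W_2}\leq\kappa/2$ whose spectral radius is less than $\varepsilon$ on $\overline\D\times\Sigma$. Since $\ell(\lambda)=0$, we have $F_2(a,\lambda)=F_1(a,\lambda)\oplus W_2$. So $F_2$ is split and $\sigma_\flat(F_2)\subseteq D(0,\varepsilon)$.

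Now set
\begin{align*}
D_0\coloneqq(1-\eta)I+\eta(W_1\oplus W_2),\quad B\coloneqq P\oplus D_0,\quad\Delta\coloneqq\eta(F_2-F\oplus W_1\oplus W_2).
\end{align*}
These matrices $B$ and $\Delta$ satisfy the hypotheses of Lemma~\ref{lemma:correction}. Since $B+\Delta=(1-\eta)I+\eta F_2$, we have $\sigma_\flat(B+\Delta)\subseteq D(1-\eta,\varepsilon)$. The matrix $P'$ from the lemma has norm less than $t+\varepsilon$, so it is $\rho\eta$-admissible by \eqref{eq:discs}. The remaining assertions hold with $D\coloneqq D_0\oplus tI$.
\end{proof}

It remains to iterate. The spectrum of a norm limit can be much larger than the spectra of its approximants, so each error has to be chosen after the resolvents of all earlier stages are known.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\spr(A)<1$, then $\norm A<1$ for an equivalent Hilbert space norm. So it suffices to prove the first assertion. We may assume that the underlying space $H$ is non-zero; the remaining case is treated at the end.

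Choose $\norm A<\alpha<\tau<1$ and $\rho$ as above, and put $\eta_j\coloneqq\rho^j$. The $1\times1$ matrix $P_0\coloneqq\alpha a$ is $\eta_0$-admissible. Suppose that an $\eta_j$-admissible matrix $P_j$ with corner $\alpha a$ has been constructed. By Proposition~\ref{proposition:substitution}, $P_j(\mathbf a,\mathbf w)=A\oplus J_j$ with $\sigma(J_j)\subseteq D(1,2\eta_j)$. Hence
\begin{align*}
K_j\coloneqq\eta_j^{-1}+\sup_{\abs{z-1}\geq3\eta_j}\norm{(zI-J_j)^{-1}}
\end{align*}
is finite. Apply Proposition~\ref{proposition:step} with $\varepsilon_j\coloneqq2^{-j-2}/\max_{i\leq j}K_i$ to obtain $D_j$ and $P_{j+1}$.

Once all these matrices have been chosen, consider the operators
\begin{align*}
T_j\coloneqq P_j(\mathbf a,\mathbf w)\oplus\bigoplus_{i\geq j}(D_i\otimes I_E)
\end{align*}
on $\ell^2(\N;E)$. They are positive contractions, since $0\leq P_i\oplus D_i\leq P_{i+1}$ and $\norm{P_{i+1}}<1$ for all $i$. Moreover, $T_j\leq T_{j+1}$ and $\norm{T_{j+1}-T_j}<\varepsilon_j$. So the $T_j$ converge in norm to a positive contraction $T$. Each of them is reduced by $H$ and acts as $A$ there. Thus $T=A\oplus J$ for some operator $J$.

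Fix $j$ and let $\abs{z-1}\geq3\eta_j$. As $\norm{D_i-I}\leq2\eta_j$ for $i\geq j$, the operator $zI-T_j|_{H^\perp}$ has an inverse of norm at most $K_j$. On the other hand,
\begin{align*}
\norm{T-T_j}\leq\sum_{i\geq j}\varepsilon_i\leq\frac1{2K_j}.
\end{align*}
Hence $z\notin\sigma(J)$. Since $\eta_j\to0$, we conclude that $\sigma(J)=\{1\}$.

Every block entry of $T$ dominates a strictly positive multiple of $\mathbf w$, which is positivity improving by Proposition~\ref{proposition:quantisation}. So $T$ is positivity improving. Finally, $\ell^2(\N;E)$ is a separable non-atomic $L^2$-space.

If $H=\{0\}$, use the same matrices $P_j$ with $E=L^2(0,1)$, $\mathbf a=I$ and $\mathbf w=\frac12\one\otimes\one$. Then $\sigma(\mathbf w)\subseteq\Sigma$, and the argument applies without change.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:cyclicity}]
If such a $J$ exists, then $\sper(T)=\sper(T\oplus J)$ is the peripheral spectrum of a positive operator with spectral radius $1$. It is therefore cyclic \cite[Theorem~1.2]{Dobrick}.

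Conversely, let $\sper(T)$ be cyclic. Being finite, it consists of roots of unity, and it contains $1$. Theorem~\ref{theorem:main} takes care of the spectral part of $T$ in $\D$. It remains to treat, for each order $p$ that occurs, the spectral part $T_p$ belonging to the primitive $p$th roots of unity. Since these are poles, $T_p=U(I+N)$ with commuting real operators $U$ and $N$ on a space $H$, where $U^p=I$ and $N$ is nilpotent.

With respect to the finitely many non-zero spaces $H_i\coloneqq\ker N^i\ominus\ker N^{i-1}$, the operator $N=(N_{ij})$ is strictly upper triangular. Take $c>\norm N$, and let $\widehat N$ be the strictly upper triangular operator on $\bigoplus_i\calF(H_i)$ with entries $c\,\Gamma(N_{ij}/c)$ for $i<j$. It is positive and nilpotent, and it has $N$ as a direct summand.

Let $C_p$ be the cyclic permutation $(x_i)\mapsto(x_{i+1})$ of coordinates indexed by $\Z/p\Z$. The positive operator $(I+\widehat N)\otimes C_p$ has the $p$th roots of unity as its spectrum, and these lie in $\sper(T)$. It contains $(I+N)\otimes C_p$ as a direct summand. The map $h\mapsto(U^ih)_i$ and its left inverse $(x_i)\mapsto p^{-1}\sum_iU^{-i}x_i$ intertwine this summand with $T_p$. Hence $(I+\widehat N)\otimes C_p$ is similar to $T_p\oplus J_p$ with $\sigma(J_p)\subseteq\sper(T)$. The direct sum of all these positive operators proves the assertion.
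\end{proof}

\section{Operators with a dominant eigenvalue} \label{section:perron}

If $\ress(A)=0$, the unwanted spectrum of the second quantisation consists, apart from $0$, of eigenvalues of finite multiplicity. These can be removed by perturbations of finite rank, and a single positive eigenvector suffices to restore positivity. We need an exact version of Theorem~\ref{theorem:removal} for constant matrices. Let $\iota\colon\R^k\to\ell^2(\N_0;\R^k)$ be the embedding into the coordinate with index $0$.

\begin{lemma} \label{lemma:exact-removal}
Let $F$ be a real $k\times k$ matrix with $\spr(F)<\theta$, and let $\kappa>0$. Then there exist a positive compact operator $W$ on $\ell^2(\N_0;\R^k)$ with $\norm W\leq\theta$ and an operator $Z$ with $\norm Z\leq\kappa$ such that $\begin{psmallmatrix}F&Z\\ \kappa\iota&W\end{psmallmatrix}$ is quasinilpotent.
\end{lemma}

\begin{proof}
For $M\geq1$, define an entire function $Y(z)=\sum_{n\geq0}Y_nz^n$ by
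\begin{align*}
\kappa z^2Y(z)=I-zF-\exp\Bigl(-\sum_{n=1}^M\frac{F^nz^n}{n}\Bigr).
\end{align*}
As $M\to\infty$, it tends to $0$ uniformly on a disc of radius greater than $1/\theta$. Fix $M$ with $\sum\norm{Y_n}\theta^{-n}\leq\kappa/2$. Choose $N_1<N_2<\cdots$ such that
\begin{align*}
\sum_{n>N_j}\norm{Y_n}\bigl((j+1)/\theta\bigr)^n\leq2^{-j-1}\kappa.
\end{align*}
Put $v_n\coloneqq\theta$ for $n\leq N_1$ and $v_n\coloneqq\theta/(j+1)$ for $N_j<n\leq N_{j+1}$. The products $\pi_n\coloneqq v_1\cdots v_n$, with $\pi_0=1$, then satisfy $\sum\norm{Y_n}/\pi_n\leq\kappa$.

Set $Wy\coloneqq(0,v_1y_0,v_2y_1,\ldots)$ and $Zy\coloneqq\sum_nY_ny_n/\pi_n$. Then $W$ is compact and quasinilpotent, and $Z(I-zW)^{-1}\iota=Y(z)$. The relevant Schur complement is $I-zF-\kappa z^2Y(z)$. It is an exponential, and hence invertible for all $z\in\C$.
\end{proof}

\begin{proposition} \label{proposition:riesz}
Let $\ress(A)=0$ and $\spr(A)<\tau<1$. Then there exist $\tau'\in[\tau,1)$ and a quasinilpotent operator $Q$ such that $\tau'\oplus A\oplus Q$ is similar to a positive operator on $L^2(0,1)$. Here $\tau'$ acts on a one-dimensional space.
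\end{proposition}

\begin{proof}
We may assume that $\norm A<\tau$. With respect to $\calF(H)=\R\one\oplus H\oplus\calF_{\geq2}(H)$, we have
\begin{align*}
B\coloneqq\tau\,\Gamma(A/\tau)=\tau\oplus A\oplus G,
\end{align*}
where $\norm G<\tau$. By Lemma~\ref{lemma:higher-chaos}(i), $\ress(G)=0$.

Group the non-zero eigenvalues of $G$ by modulus into finitely or countably many sets, indexed by $i=1,2,\ldots$. Identify the range of the $i$th spectral projection with $\R^{k_i}$. This gives surjections $\Pi_i\colon\calF_{\geq2}(H)\to\R^{k_i}$ and matrices $F_i$ with $\Pi_iG=F_i\Pi_i$. By Lemma~\ref{lemma:higher-chaos}(ii), the map $(\Pi_1,\ldots,\Pi_i)$ remains surjective on the bounded functions. So there are linear maps $V_i$ from $\R^{k_i}$ to the bounded functions in $\calF_{\geq2}(H)$ such that
\begin{align*}
\Pi_iV_i=I\qquad\text{and}\qquad\Pi_mV_i=0\quad(m<i).
\end{align*}

Fix $\theta_0<\tau$ and numbers $\spr(F_i)<\theta_i\leq\theta_0$, with $\theta_i\to0$ if there are infinitely many. Fix also $c_i>0$ with $\sum c_i^2k_i\leq1$. For numbers $\kappa_i>0$ to be specified, let $W_i$ and $Z_i$ be given by Lemma~\ref{lemma:exact-removal} for $F_i$, $\theta_i$ and $\kappa_i$. Put $e_i\coloneqq\iota(1,\ldots,1)\in\ell^2(\N_0;\R^{k_i})$. On $K\coloneqq\calF(H)\oplus\bigoplus_i\ell^2(\N_0;\R^{k_i})$, consider
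\begin{align*}
R_0(f,y)&\coloneqq\bigl(Bf,\,(W_iy_i+c_i\langle f,\one\rangle e_i)_i\bigr),\\
u&\coloneqq\bigl(\one,\,(c_i(\tau I-W_i)^{-1}e_i)_i\bigr).
\end{align*}
Then $R_0\geq0$ and $R_0u=\tau u$. Moreover, $u\geq(\one,(c_ie_i)_i)$ and $\norm u\leq1+(\tau-\theta_0)^{-1}$, whatever the choice of the $\kappa_i$.

Let $q$ be the projection along $u$ onto $K'\coloneqq\{(f,y):\langle f,\one\rangle=0\}$. Define $\Delta$ on $K'$ by $\Delta|_H=0$ and
\begin{align*}
\Delta(f,y)\coloneqq\Bigl(\sum_iV_iZ_iy_i,\ (\kappa_i\iota\Pi_if)_i\Bigr)\qquad(f\in\calF_{\geq2}(H)).
\end{align*}
The terms with index $i$ contribute to $\Delta q$ finitely many operators $v\otimes g$ with $\abs v\leq u$. The norms of these vectors $g$ sum to at most $C_i\kappa_i$, where $C_i$ is independent of all the $\kappa_m$. For sufficiently small $\kappa_i$, the operator $\Delta$ is therefore compact, and the sum $\varphi$ of all the $\abs g$ converges in $K$ and satisfies $\tau'\coloneqq\tau+\langle u,\varphi\rangle<1$. It follows that
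\begin{align*}
R\coloneqq R_0+\Delta q+u\otimes\varphi\geq0,\qquad Ru=\tau'u.
\end{align*}
The operator induced by $R$ on $K/\R u\cong K'$ is $A\oplus N$, where $N\coloneqq(G\oplus\bigoplus_iW_i)+\Delta$.

We claim that $N$ is quasinilpotent. It is a compact perturbation of $G\oplus0$, so it suffices to exclude non-zero eigenvalues. Let $N(f,y)=z(f,y)$ with $z\neq0$, and suppose that $y_m=0$ for all $m<i$. Applying $\Pi_i$ to the first component and reading off the $i$th further component, we find
\begin{align*}
F_i\Pi_if+Z_iy_i=z\Pi_if,\qquad\kappa_i\iota\Pi_if+W_iy_i=zy_i.
\end{align*}
Lemma~\ref{lemma:exact-removal} forces $\Pi_if=0$ and $y_i=0$. By induction, $y=0$ and $\Pi_if=0$ for all $i$. Since also $Gf=zf$, we get $f=0$.

Thus $R$ is similar to $\tau'\oplus A\oplus N$. Taking the tensor product with the projection $\one\otimes\one$ on $L^2(0,1)$ makes the underlying measure space non-atomic and only adds a zero summand.
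\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:perron}]
Suppose that (ii) holds. The classical theory of irreducible operators shows that a positivity improving operator $P$ with $\ress(P)<\spr(P)=1$ has $1$ as an algebraically simple eigenvalue and no other peripheral spectral value (see \cite[Section~V.5]{Schaefer}). As $\spr(J)<1$, this gives (i).

Suppose that (i) holds, and let $\ress(T)<s<1$. Then $T$ is similar to $1\oplus F\oplus A$, where $F$ acts on a finite-dimensional space, $\spr(F)<1$ and $\spr(A)<s$. Apply Proposition~\ref{proposition:riesz} to $F$ with $\tau>\max\{s,\spr(F)\}$. Apply Theorem~\ref{theorem:main} to $A/s$ and multiply by $s$. The direct sum is a positive operator $R$ on $L^2(0,1)$ which is similar to $\tau'\oplus R'$, where
\begin{align*}
R'=F\oplus A\oplus J,\qquad\sigma(J)\subseteq\{0,s\},\qquad\spr(R')<\tau'<1.
\end{align*}
If $\ress(T)=0$, we apply Proposition~\ref{proposition:riesz} to all of $F\oplus A$ instead and obtain a quasinilpotent $J$.

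It remains to move $\tau'$ to $1$. The powers of $R/\tau'$ converge to a positive projection of rank one, so $Ru=\tau'u$ for some $0\neq u\geq0$. Choose $\varphi\gg0$ with $\tau''\coloneqq\tau'+\langle u,\varphi\rangle<1$. Then $R_1\coloneqq R+u\otimes\varphi$ induces the same operator as $R$ modulo $\R u$, so it is similar to $\tau''\oplus R'$. Its spectral projection for $\tau''$ has the form $u\otimes\psi$ with $\psi\geq0$ and $\langle u,\psi\rangle=1$. Consequently, $\tau''\psi=R_1^*\psi\geq\varphi\gg0$.

Choose $v\gg0$ with $\langle v,\psi\rangle=1-\tau''$. The operator $P\coloneqq R_1+v\otimes\psi$ is positivity improving. It satisfies $P^*\psi=\psi$ and agrees with $R_1$ on $\psi^\perp$. Hence it is similar to $1\oplus R'$, that is, to $T\oplus J$.
\end{proof}

\appendix

\section{Second quantisation} \label{section:quantisation}

For a Hilbert space $H$, let $\calF(H)$ be the real $L^2$-space of the $\sigma$-algebra generated by an isonormal Gaussian process on $H$. It is separable, and the underlying probability space is non-atomic if $H\neq\{0\}$. The Wiener chaos decomposition identifies it with an orthogonal sum of symmetric tensor powers,
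\begin{align*}
\calF(H)=\R\one\oplus H\oplus\calF_{\geq2}(H),\qquad\calF_{\geq2}(H)\coloneqq\bigoplus_{k\geq2}H^{\odot k}.
\end{align*}
For a contraction $C\colon H\to H'$, one defines $\Gamma(C)\coloneqq\bigoplus_{k\geq0}C^{\odot k}$. In particular, $\Gamma(tI)$ acts as multiplication by $t^k$ on $H^{\odot k}$. We use the following standard result; see \cite[Section~I.4]{Simon} and also \cite[Chapter~4]{Janson}.

\begin{proposition} \label{proposition:quantisation}
For every contraction $C\colon H\to H'$, the operator $\Gamma(C)\colon\calF(H)\to\calF(H')$ is a positive contraction. For $-1<t<1$, the operator $\Gamma(tI)$ is positivity improving.
\end{proposition}

\begin{lemma} \label{lemma:higher-chaos}
The following assertions hold:
\begin{enumerate}[\upshape (i)]
\item If $C$ is an operator on $H$ with $\norm C<1$ and $\ress(C)=0$, then $\ress(\Gamma(C))=0$.
\item The bounded functions in $\calF_{\geq2}(H)$ are dense in $\calF_{\geq2}(H)$.
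\end{enumerate}
\end{lemma}

\begin{proof}
(i): For each $\varepsilon>0$, the operator $C$ is similar to the direct sum of a matrix and an operator of spectral radius less than $\varepsilon$. Since $\spr(C)<1$, the same is true of $C^{\otimes k}$ for each $k\geq1$. Hence $C^{\otimes k}$ and its direct summand $C^{\odot k}$ have essential spectral radius $0$. The claim follows because $\norm{C^{\odot k}}\to0$.

(ii): The spaces $\calF_{\geq2}(H_0)$, with $H_0\subseteq H$ finite-dimensional, have dense union in $\calF_{\geq2}(H)$. Each of them is closed and of finite codimension in $\calF(H_0)$. The bounded functions are dense in $\calF(H_0)$, and a dense subspace meets every closed subspace of finite codimension in a dense subspace of the latter.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M.~Boyle and D.~Handelman. The spectra of nonnegative matrices via symbolic dynamics. \emph{Ann. of Math. (2)} 133 (1991), 249--316.

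\bibitem{Brauer} A.~Brauer. Limits for the characteristic roots of a matrix. IV. \emph{Duke Math. J.} 19 (1952), 75--91.

\bibitem{Dobrick} A.~Dobrick. On the Cyclicity Conjecture. Preprint, arXiv:2610.10093, 2026.

\bibitem{Drury} S.~W.~Drury. Sur les ensembles de Sidon. \emph{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 162--163.

\bibitem{GK} J.~Gl\"uck and P.~Krokor. The spectrum of operator extensions to free Banach lattices. Preprint, arXiv:2608.11437, 2026.

\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KOR} K.~H.~Kim, N.~S.~Ormes and F.~W.~Roush. The spectra of nonnegative integer matrices via formal power series. \emph{J. Amer. Math. Soc.} 13 (2000), 773--806.

\bibitem{Lotz} H.~P.~Lotz. \"Uber das Spektrum positiver Operatoren. \emph{Math. Z.} 108 (1968), 15--32.

\bibitem{Perfect} H.~Perfect. Methods of constructing certain stochastic matrices. II. \emph{Duke Math. J.} 22 (1955), 305--311.

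\bibitem{Schaefer} H.~H.~Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, 1974.

\bibitem{Simon} B.~Simon. \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}. Princeton University Press, 1974.

\bibitem{Suleimanova} H.~R.~Sule\u{\i}manova. Stochastic matrices with real characteristic numbers. \emph{Dokl. Akad. Nauk SSSR} 66 (1949), 343--345.

\bibitem{Zhang} X.-D.~Zhang. Some aspects of the spectral theory of positive operators. \emph{Acta Appl. Math.} 27 (1992), 135--142.

\bibitem{ISP} The invariant subspace problem for positive operators on $\ell^2$. Preprint, arXiv:2612.21359, 2026.

\bibitem{HdP} The Markov group conjecture and the Huijsmans--de Pagter problem. Preprint, arXiv:2612.21502, 2026.

\bibitem{Semigroups} Cyclicity of the boundary spectrum for positive semigroups. Preprint, arXiv:2612.31100, 2026.

\end{thebibliography}

\end{document}
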